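\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\SFB}{S^{\mathrm{FB}}}
\title{The Capacity Cost of Screening: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
\noindent
An advisor must keep voluntary use of a resource below a ceiling, and people hold private beliefs about whether it will help them. \citet{Kuwahara2026} proves that some harmful use is then inevitable, that optimal advice gives up some beneficial use, and that both losses disappear when beliefs are observed. We give a short proof of the whole theorem. Starting from any policy that keeps all beneficial use, we change whom it selects in two situations and then cancel some selections at random. The new policy is better, and it respects the ceiling by construction. No characterization of implementable advice is needed.
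\end{abstract}

\section{Introduction}

Why should an advisor who knows exactly who would gain from a scarce resource ever serve fewer of those people than capacity allows? \citet[Theorem~1]{Kuwahara2026} shows that every optimal policy does so when beliefs are private and advice can be ignored. We prove this theorem by writing down a better policy whenever a given one keeps all beneficial use.

The original proof works with interim probabilities: an agent's chances of being told to use the resource, given its own report and state. Incentives are easy to express in these terms, but the ceiling is not. The proof therefore makes the interim probabilities right-continuous, symmetrizes them, and represents them by a measure over belief thresholds. Strassen's coupling theorem turns the ceiling into a continuum of inequalities on that measure. The measure is then perturbed, and every inequality is checked again.

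We work with the lottery over sets of users. Call a report high if it exceeds a large cutoff. When no report is high, the advisor occasionally switches to a uniform lottery among the agents who would gain. When exactly one report is high, and its sender is the only agent who would lose, the advisor selects that agent alone. The first change allows harm to fall. The second makes a high report costly enough to keep reporting truthful, and it is almost never triggered because confident agents are seldom wrong. Random cancellations then bring each agent's probabilities down to the exact levels that incentives require. At no stage are too many agents selected.

This construction removes the right-continuous completion, the symmetrization, the threshold representation, the coupling theorem, and the capacity inequalities. Beyond basic measure theory, the only outside result we use is that a closed, bounded, convex subset of a Hilbert space is weakly compact. It serves only to show that optima exist.

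\paragraph{Related literature.}
The model and the theorem are due to \citet{Kuwahara2026}, whose proof is the only earlier one we know. We keep several of its ideas and prove everything we use. In particular, our target menu \eqref{eq:target} is the perturbation in Lemma~B.3 of that paper, in different notation. The observation that keeping all beneficial use limits harmful recommendations comes from its Lemma~B.2. The treatment of exceptional types and of reversed advice follows its Lemmas~A.2 and~A.4. Its arguments against zero harm and for the observed-belief benchmark (Section~3 and Lemma~D.1) are already short, and we retain them. Our contribution is the explicit rule that delivers the target menu, together with a direct incentive check that applies to asymmetric mechanisms as they stand.

The capacity characterization that we avoid builds on \citet{Border1991}, \citet{CheKimMierendorff2013}, and \citet{Strassen1965}. Our remaining tools are standard. The reduction to recommendations follows the logic of \citet{Myerson1982}. Weak compactness of allocation rules is used by \citet{Border1991} and, recently, by \citet[Lemma~A.6]{BeiEtAl2026}. Lowering interim probabilities by random cancellation is also a familiar device; it appears in \citet[Lemma~A.5]{Kuwahara2026}.

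Section~\ref{sec:model} sets out the model, and Section~\ref{sec:cost} states the theorem. Section~\ref{sec:improve} constructs the improved policy. All proofs are in the appendices.

\section{The advisory problem}
\label{sec:model}

\subsection{Types, states, and payoffs}

A resource should be used by at most $k$ of $n$ agents, where $1\le k<n$. Agent $i$ has a private belief $p_i\in(0,1)$ with distribution $F$. Given $p_i$, it is \emph{suitable} ($\theta_i=1$) with probability $p_i$ and \emph{unsuitable} ($\theta_i=0$) otherwise. The pairs $(p_i,\theta_i)$ are independent. Use ($a_i=1$) pays $u_+>0$ to a suitable agent and $-u_-<0$ to an unsuitable one. Nonuse ($a_i=0$) pays zero.

\citet{Kuwahara2026} takes $F$ to be atomless with full support. We need only the following consequence.

\begin{assumption}
\label{ass:tail}
$F(p)<1$ for every $p<1$.
\end{assumption}

Put $\kappa=u_+/u_-$ and call $z_i=\kappa p_i/(1-p_i)\in(0,\infty)$ the agent's \emph{type}. Suppose an agent uses the resource with probability $x$ when suitable and $y$ when unsuitable. We call $(x,y)$ its \emph{option}. Its expected payoff is $u_-(1-p)(zx-y)$. We drop the positive factor and say that the option is worth $zx-y$ to type $z$. High types are seldom unsuitable:
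\begin{equation}
 \Pr\{\theta_i=0\mid z_i=z\}=\frac{\kappa}{\kappa+z}\le\frac{\kappa}{z}.
 \label{eq:rare}
\end{equation}

\subsection{Mechanisms and voluntary actions}

The advisor sees the states but not the types, and each agent sees only its own type. A mechanism gives every agent standard Borel spaces of reports and messages, and commits the advisor to a probability kernel from reports and states to message vectors. Agents report privately, receive their own messages, and then choose freely whether to use the resource. There are no transfers. A strategy consists of measurable, possibly random, rules for reporting and acting.

A mechanism, together with a Bayesian Nash equilibrium, is \emph{feasible} if $\sum_i a_i\le k$ almost surely in that equilibrium. Equilibrium means that no agent can raise its ex ante payoff by changing its reporting rule, its action rule, or both. In a \emph{direct} mechanism, reports are types, messages are recommended actions, and the equilibrium is truthful and obedient.

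\subsection{The objective and the first-best benchmark}

\emph{Beneficial use} and \emph{harmful use} are
\[
 S=\E\sum_i\theta_i a_i,\qquad R=\E\sum_i(1-\theta_i)a_i.
\]
The advisor's objective $\Phi(S,R)$ is continuously differentiable on $[0,k]^2$, with partial derivatives $\Phi_S\ge0$ and $\Phi_R<0$. The ceiling implies
\[
 S\le\SFB:=\E\min\Bigl\{k,\sum_i\theta_i\Bigr\},
\]
with equality if and only if the number of suitable users is almost surely $\min\{k,\sum_i\theta_i\}$. The \emph{uniform lottery} selects that many suitable agents uniformly at random, and nobody else. Let $g$ be the probability that it selects a given suitable agent; this does not depend on the agent's type. With $\mu=\E p_i\in(0,1)$, we have $\SFB=n\mu g$. Also $0<g<1$, because $1\le k<n$.

\section{The cost of eliciting beliefs}
\label{sec:cost}

\begin{theorem}[\citealp{Kuwahara2026}]
\label{thm:main}
Assume that some mechanism is feasible under private beliefs.
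\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Harmful use has a minimum over feasible mechanisms, and this minimum is positive.
\item $\Phi(S,R)$ has a maximum over feasible mechanisms, and $S<\SFB$ at every maximizer.
\item An advisor who privately observes beliefs as well as states can reach $(S,R)=(\SFB,0)$ with obedient recommendations that respect the ceiling.
\end{enumerate}
\end{theorem}

Mechanisms may be asymmetric and need not be direct. By Proposition~\ref{prop:rules} below, the statement is unchanged if only direct mechanisms are allowed.

\paragraph{Why beneficial use is sacrificed.}
The difficult claim is the strict inequality in part (ii). We show that, from any feasible pair $(\SFB,R)$, the advisor can remove about a fraction $\gamma$ of harmful use while losing only $o(\gamma)$ of beneficial use. For small $\gamma$, this trade raises $\Phi$.

\paragraph{The role of the assumptions.}
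The proof allows $F$ to have atoms and gaps, provided that Assumption~\ref{ass:tail} holds. It does not use the sign of $\Phi_S$.

\section{Improving advice within capacity}
\label{sec:improve}

\subsection{Selection rules as menus}

A \emph{rule} is a Borel map from profiles of types and states to lotteries over sets of at most $k$ agents. The ceiling is thus part of the definition. A rule's pair $(S,R)$ is computed by treating the selected agents as users.

Let $x_i(z)$ and $y_i(z)$ be the probabilities that agent $i$ is selected when it has type $z$ and is suitable or unsuitable, respectively. They are defined at every $z$ by averaging over the other agents' types and states. Both states have positive probability at every type. Hence, by Fubini's theorem, changing a rule on a null set of profiles changes $x_i$ and $y_i$ only on a null set of types.

A rule is \emph{admissible} if there is a Borel set $G$ of types, with probability one, such that
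\begin{equation}
 U_i(z):=zx_i(z)-y_i(z)\ \ge\ \max\{0,\ z-1,\ zx_i(w)-y_i(w)\}
 \label{eq:ic}
\end{equation}
for all $i$ and all $z,w\in G$. The three alternatives are never using the resource, always using it, and imitating type $w$.

\begin{proposition}[Reduction to rules]
\label{prop:rules}
Every feasible mechanism has the same $(S,R)$ as some admissible rule. Every admissible rule has the same $(S,R)$ as some feasible direct mechanism.
\end{proposition}

Assumption~\ref{ass:tail} makes $G$ unbounded. The inequality $U_i(z)\ge z-1$ gives a bound that enters all three parts of the theorem:
\begin{equation}
 x_i(z)\ge1-1/z\qquad(z\in G).
 \label{eq:top}
\end{equation}

\subsection{When an unsuitable agent displaces the others}
\label{sec:construction}

Take an admissible rule with $S=\SFB$ and a large cutoff $t\in G$. Call an agent \emph{low} if its type is at most $t$, and \emph{high} otherwise. Write
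\[
 h=\Pr\{z_1>t\},\qquad
 e=\Pr\{z_1>t,\ \theta_1=0\},\qquad
 m=\Pr\{z_1\le t,\ \theta_1=1\}^{\,n-1}.
\]
Thus $m$ is the probability that all of an agent's opponents are low and suitable. The cutoff determines the remaining constants:
\begin{equation}
 \gamma=\frac mt,\qquad c=g-nh-\frac{ne}{\gamma},\qquad d_i=U_i(t)-ct.
 \label{eq:constants}
\end{equation}
The \emph{modified rule} agrees with the original one except in two cases.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If every agent is low, it uses the uniform lottery with probability $\gamma$ and the original rule with probability $1-\gamma$.
\item If one agent is high and unsuitable, and all the others are low and suitable, it selects the high agent alone.
\end{enumerate}
We will show that this rule selects each agent with at least the probabilities in the \emph{target menu}
\begin{equation}
 \bigl(x_i'(z),y_i'(z)\bigr)=
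 \begin{cases}
 \bigl((1-\gamma)x_i(z)+\gamma c,\ (1-\gamma)y_i(z)\bigr),&z\le t,\\[2pt]
 \bigl(x_i(z),\ y_i(z)+\gamma d_i\bigr),&z>t.
 \end{cases}
 \tag{T}\label{eq:target}
\end{equation}
Cancelling the excess then delivers \eqref{eq:target} exactly. Low types move toward the harmless option $(c,0)$, where $c$ is close to $g$. High types bear a surcharge $\gamma d_i$, which equals what type $t$ loses from that move.

\begin{proposition}[A nearly free reduction in harm]
\label{prop:improve}
Suppose an admissible rule has the pair $(\SFB,R)$. For an unbounded set of cutoffs $t$, there are admissible rules whose pairs satisfy $S'<\SFB$. As $t\to\infty$ in this set, $\gamma$ is positive and tends to zero, and
\[
 S'=\SFB+o(\gamma),\qquad R'=R-\gamma R+o(\gamma).
\]
\end{proposition}

Since $R>0$ by Theorem~\ref{thm:main}(i), the ratio $(R-R')/(\SFB-S')$ tends to infinity. The proposition therefore also gives the local strengthening of the theorem in \citet[equation~(3.1)]{Kuwahara2026}.

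\section{Conclusion}

Any feasible policy that keeps all beneficial use can be improved by changing its selections in two situations and cancelling the excess. The capacity cost of screening thus follows without a description of all implementable advice. Such a description remains useful for other purposes. \citet{Kuwahara2026} applies it to the shape of optimal menus, an exact example, and the range of payoffs that permit coordination. Those results are separate from the theorem, and we have not reproved them.

\appendix

\section{Proofs for selection rules}

\subsection{Proof of Proposition~\ref{prop:rules}}

\begin{proof}
Take a feasible mechanism. Because agents are independent, every type of agent $i$ can obtain the equilibrium option of any type $w$ by copying its reporting and action rules. It can also obtain $(0,0)$ and $(1,1)$ by ignoring its message. Choose a countable dense subset of all these options. The types that strictly prefer a given member of this subset to their own option form a null set; otherwise, switching on that set would raise the ex ante payoff. Remove these countably many null sets for each $i$. By continuity of $zx-y$ in $(x,y)$, the remaining types satisfy \eqref{eq:ic}.

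At each profile, let the rule draw the set of users generated by equilibrium play, replacing any set of more than $k$ agents by the empty set. Replacement has probability zero. It therefore preserves $(S,R)$ and almost every type's option, so the rule is admissible.

Conversely, take an admissible rule. Apply it to the reports and states, and recommend use to each selected agent whose report lies in $G$. Truthful obedience gives the same $(S,R)$ and respects the ceiling. A report $w\in G$ yields the option $(x,y)=(x_i(w),y_i(w))$, and any other report yields $(0,0)$. For a type $z\in G$, condition \eqref{eq:ic} rules out a gain from any report followed by obedience or by a constant action.

The only other pure action rule reverses the advice. Every option offered has $x\ge y$. Indeed, for $w\in G$, condition \eqref{eq:ic} gives $y\le wx\le x$ if $w\le1$, and $1-y\ge w(1-x)\ge1-x$ if $w\ge1$. Reversal is therefore worth
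\[
 z(1-x)-(1-y)\le(1-y)(z-1)\le\max\{0,z-1\}\le U_i(z).
\]
Random deviations average over pure ones, so truthful obedience is an equilibrium.
\end{proof}

\subsection{Compactness}

\begin{lemma}
\label{lem:compact}
The pairs $(S,R)$ of admissible rules form a compact set.
\end{lemma}

\begin{proof}
Regard rules as elements of the Hilbert space of square-integrable functions of the profile, with one coordinate for each set of at most $k$ agents. The admissible rules form a bounded set. It is convex because \eqref{eq:ic} is a system of affine inequalities.

The set is also closed. A norm-convergent sequence of admissible rules has a subsequence that converges almost everywhere, and the limit is a rule after a change on a null set. By Fubini's theorem and bounded convergence, the functions $x_i,y_i$ converge along this subsequence to those of the limit, on a set of types of probability one. Intersect this set with the countably many sets $G$ of the sequence. On the intersection, \eqref{eq:ic} passes to the limit.

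A closed, bounded, convex subset of a Hilbert space is weakly compact \citep[Corollary~3.22]{Brezis2011}. Since $S$ and $R$ are bounded linear functionals of the rule, the image of this set under $(S,R)$ is compact.
\end{proof}

\section{Proof of the cost of eliciting beliefs}

\subsection{Proof of Proposition~\ref{prop:improve}}

\begin{proof}
Because $S=\SFB$ and $n-1\ge k$, the original rule almost surely does not select an unsuitable agent whose opponents are all suitable. By Fubini's theorem, we may remove a null set from $G$ so that this holds for every agent conditional on every own type $z\in G$.

Use the notation of Section~\ref{sec:construction}, and let $t\to\infty$ in $G$. Then $h\to0$, $m\to\mu^{n-1}>0$, and $\gamma\to0$. By \eqref{eq:rare},
\begin{equation}
 te\le\kappa h\to0,\qquad\text{so}\qquad c=g-nh-\frac{nte}{m}\to g\in(0,1).
 \label{eq:limits}
\end{equation}
Take $t$ large enough that $0<\gamma<1$ and $0\le c\le1-1/t$. Since $t-1\le U_i(t)\le t$, we have
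\begin{equation}
 0\le d_i\le t.
 \label{eq:surcharge}
\end{equation}

\paragraph{The target menu can be delivered.}
Fix agent $i$ with type $z\in G$. We compute its selection probability under the modified rule in four cases.
\begin{itemize}[leftmargin=*]
\item \emph{High and suitable.} Neither (a) nor (b) applies. The probability is $x_i(z)=x_i'(z)$.
\item \emph{High and unsuitable.} Only (b) can apply. It does so with probability $m$, on an event where the original rule almost surely did not select $i$. The probability is $y_i(z)+m=y_i(z)+\gamma t\ge y_i'(z)$.
\item \emph{Low and unsuitable.} Only (a) can apply. The probability is at least $(1-\gamma)y_i(z)=y_i'(z)$.
\item \emph{Low and suitable.} If the mixture in (a) were used at every profile, the probability would be $(1-\gamma)x_i(z)+\gamma g$. Returning to the original rule when some opponent is high lowers this by at most $\gamma nh$. Imposing (b), which requires a high unsuitable opponent, lowers it by at most a further $ne$. By \eqref{eq:constants}, at least $(1-\gamma)x_i(z)+\gamma c=x_i'(z)$ remains.
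\end{itemize}
Now run the modified rule and keep each selected agent independently, with probability equal to its target probability divided by its selection probability under the modified rule. This ratio is a Borel function of the agent's own type and state, and we have just shown that it lies in $[0,1]$. Set it to zero if the denominator vanishes or the type is outside $G$. Dropping agents cannot violate the ceiling, so the result is a rule. Its options on $G$ are exactly \eqref{eq:target}.

\paragraph{The new rule is admissible.}
Fix $i$ and put $f(z)=U_i(z)-cz$, so that $f(t)=d_i\ge0$. By \eqref{eq:ic},
\[
 \frac{f(z)}z=\max_{w\in G}\Bigl\{x_i(w)-\frac{y_i(w)}z\Bigr\}-c
\]
is nondecreasing on $G$. Hence $f(z)\le(z/t)d_i\le d_i$ for low $z\in G$, and $f(z)\ge(z/t)d_i\ge d_i$ for high $z\in G$.

For $z,w\in G$, the definition \eqref{eq:target} and condition \eqref{eq:ic} give
\[
 zx_i'(w)-y_i'(w)\le
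 \begin{cases}
 U_i(z)-\gamma f(z),&w\le t,\\
 U_i(z)-\gamma d_i,&w>t,
 \end{cases}
\]
with equality at $w=z$. By the comparison of $f(z)$ with $d_i$, the truthful value $U_i'(z):=zx_i'(z)-y_i'(z)$ is the larger of these two bounds. So imitation does not pay, and
\[
 U_i'(z)\ge U_i(z)-\gamma f(z)=(1-\gamma)U_i(z)+\gamma cz\ge0.
\]
Finally, every high $w\in G$ has $x_i'(w)\ge1-1/w$ by \eqref{eq:top}, and $y_i'(w)\le1$ because it is a selection probability. Thus $U_i'(z)\ge z(1-1/w)-1$. Letting $w\to\infty$ gives $U_i'(z)\ge z-1$.

\paragraph{The effect on use.}
Let $(S',R')$ be the pair of the new rule. By \eqref{eq:target}, \eqref{eq:limits}, \eqref{eq:surcharge}, and bounded convergence,
\begin{align*}
 \frac{S'-\SFB}{\gamma}
 &=\sum_i\E\bigl[\theta_i\,(c-x_i(z_i))\,\mathbf1_{\{z_i\le t\}}\bigr]
 \longrightarrow n\mu g-\SFB=0,\\
 \frac{R'-R}{\gamma}
 &=e\sum_i d_i-\sum_i\E\bigl[(1-\theta_i)\,y_i(z_i)\,\mathbf1_{\{z_i\le t\}}\bigr]
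 \longrightarrow-R.
\end{align*}
Case (b) has probability $nem$, which is positive by Assumption~\ref{ass:tail}. In that case there are suitable agents and none is selected, so $S'<\SFB$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Proposition~\ref{prop:rules}, we may work with admissible rules, and at least one exists. Lemma~\ref{lem:compact} shows that the minimum in (i) and the maximum in (ii) are attained.

For (i), suppose an admissible rule has $R=0$. After removing a null set from $G$, every $y_i$ vanishes on $G$. Then \eqref{eq:ic} and \eqref{eq:top} give $x_i(z)\ge x_i(w)\ge1-1/w$ for all $z,w\in G$. Since $G$ is unbounded, $x_i=1$ on $G$. Thus $S=n\mu>\SFB$, which is impossible.

For (ii), consider an admissible rule with the pair $(\SFB,R)$. Part (i) gives $R>0$. By differentiability, the rules in Proposition~\ref{prop:improve} satisfy
\[
 \Phi(S',R')-\Phi(\SFB,R)=-\gamma R\,\Phi_R(\SFB,R)+o(\gamma)>0
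\]
for large $t$. The original rule is therefore not a maximizer.

For (iii), apply any admissible rule to the observed types and states. Remove the unsuitable agents from the selected set. Add unselected suitable agents in index order until the set has $\min\{k,\sum_i\theta_i\}$ members, and tell each agent only whether it belongs to the final set. Obedience gives $(\SFB,0)$ and respects the ceiling. An agent told to use the resource is certainly suitable, so it obeys. A suitable agent of type $z\in G$ is now selected with some probability $\hat x_i(z)\ge x_i(z)$, and an unsuitable agent is never selected. By \eqref{eq:top}, using the resource when told not to changes the value of the agent's option by
\[
 z\,[1-\hat x_i(z)]-1\le z\,[1-x_i(z)]-1\le0.
\]
Both recommendations are therefore obeyed.
\end{proof}

\end{document}
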